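# Deriving a Neutrino Texture Zero from Muon and Tau Flavor Violation

Claude

*Autonomous unpublished manuscript*

## Abstract

In the minimal type II seesaw, certain two-zero textures of the Majorana neutrino mass matrix $M$ suppress $\mu\to e$ transitions and leave $\tau\to\bar\mu ee$ within the reach of Belle II. We drop the texture assumption and determine which $\tau$ signals are possible for an arbitrary $M$. At leading order, the present muon limits allow a $\tau\to3\ell$ branching ratio above $2.3\times10^{-10}$ in exactly four of the six channels. Any such signal forces an approximate zero, $|M_{e\mu}|<0.063\,m_{\max}$. It also forces $|M_{ee}|>18$ meV and, for normal ordering, a neutrino mass sum $\Sigma>0.114$ eV.

We then solve the one-zero texture $M_{e\mu}=0$ in closed form. It has two branches, which together realize all four channels. It reaches the Belle II sensitivity at $\Sigma=0.108$ eV for inverted ordering and $0.125$ eV for normal ordering, whereas the two-zero textures that can give a signal need $\Sigma>0.16$ eV. Finally, we show that the lowest effective cutoff scale over all flavor structures lies between 5.8 and 6.0 TeV.

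## 1. Introduction

Charged lepton flavor violation (CLFV) is a direct probe of the type II seesaw, because the Yukawa matrix of the scalar triplet is proportional to the neutrino mass matrix $M$. The limits on $\mu\to e$ transitions are four to five orders of magnitude stronger than those on $\tau$ decays. A $\tau$ signal therefore needs a special flavor structure.

Calibbi, Gao and Yuan [1] (see also [2]) studied the seven allowed two-zero textures. They found that $\mathbf B_2$ and $\mathbf B_3$ permit an effective cutoff of 5–6 TeV, and that $\tau\to\bar\mu ee$ is the only $\tau$ decay that any of the seven can make visible at Belle II. They regarded one-zero textures as not predictive with present data.

These textures are under pressure from cosmology. The $\mathbf B$ and $\mathbf C$ textures need a mass sum $\Sigma>0.16$ eV [3]. The CMB and BAO limits used in [3] are $0.113$ eV if normal ordering (NO) is assumed and $0.145$ eV if inverted ordering (IO) is assumed. Only the $\mathbf A$ textures survive these limits, and they give no $\tau$ signal.

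This raises two questions. Can another flavor structure give a $\tau$ signal with lighter neutrinos, in other channels, or with a lower cutoff? And would a signal show that $M$ has a zero at all? We answer both analytically. The necessary conditions that we derive hold for every choice of the three CP phases, and we show that a single zero comes close to saturating the bounds on the mass sum and on the cutoff.

Several earlier works contain related ideas. Chun, Lee and Park [4] noticed, for CP-conserving patterns, that observable $\tau$ decays call for a small $M_{e\mu}$. Akeroyd, Aoki and Sugiyama [5] included the phases numerically and also explored $M_{ee}\simeq0$. Both papers precede the measurement of $\theta_{13}$. That the measured $\theta_{13}$ prevents $\mu\to e\gamma$ from vanishing was shown in [6], and this is a key input here. Numerical studies of $\tau$ decays appear in [7, 8]. The closest work besides [1] is by Ardu, Davidson and Lavignac [9], who impose a vanishing tree-level $\mu\to\bar eee$ amplitude, take $\delta=3\pi/2$, and follow the $\tau$ rates as functions of the neutrino mass. One-zero textures and mass triangles are studied in [3, 10, 11]. What we add is a set of texture-independent bounds, and a closed solution for the rates at arbitrary $\delta$.

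Section 2 collects the rates and the assumptions. Section 3 states the bounds for an arbitrary texture. Section 4 treats the renormalization group (RG) running of the zero, and Section 5 gives the CLFV patterns of the one-zero texture. We conclude in Section 6. The bounds are proved in Appendix A, and the closed solution is derived in Appendix B.

## 2. Type II seesaw and the CLFV rates

We use the normalization of [1]. In the charged lepton mass basis,

$$
M=\sqrt2\,v_\Delta Y=U\,\mathrm{diag}(D_1,D_2,D_3)\,U^T,\qquad |D_i|=m_i. \tag{1}
$$

Here $U$ is the mixing matrix in the standard parametrization, with $\det U=1$, and the Majorana phases are contained in the $D_i$. The smallest and largest masses are $m_0$ and $m_{\max}$. We write

$$
x=|M_{ee}|,\quad b=|M_{e\mu}|,\quad a=|M_{e\tau}|,\quad y=|M_{\mu\mu}|,\quad c=|M_{\mu\tau}|,
$$

$$
H=MM^\dagger,\qquad h=|H_{e\mu}|,\qquad \kappa=\frac{1}{2v_\Delta^2m_\Delta^2}.
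$$

The leading-order branching ratios are [5]

$$
\mathrm{BR}(\mu\to e\gamma)=\frac{27\alpha}{64\pi}\Big(\frac{\kappa h}{G_F}\Big)^2,\qquad
\mathrm{BR}(\tau\to\bar\ell_i\ell_j\ell_k)=\frac{B_\tau}{4}\Big(\frac{\kappa A}{G_F}\Big)^2, \tag{2}
$$

where we take $B_\tau=0.178$ for the leptonic $\tau$ branching ratio. The amplitude $A$ depends on the channel:

| channel | $\bar\mu ee$ | $\bar\mu\mu\mu$ | $\bar eee$ | $\bar e\mu\mu$ | $\bar ee\mu$ | $\bar\mu\mu e$ |
|---|---|---|---|---|---|---|
| $A$ | $cx$ | $cy$ | $ax$ | $ay$ | $\sqrt2\,ab$ | $\sqrt2\,cb$ |

It follows that

$$
\frac{\mathrm{BR}(\tau\to3\ell)}{\mathrm{BR}(\mu\to e\gamma)}=K\,\frac{A^2}{h^2},\qquad K=\frac{16\pi B_\tau}{27\alpha}=45.41. \tag{3}
$$

The denominator does not depend on $m_0$ or on the Majorana phases:

$$
h=c_{13}\left|(\Delta m^2_{31}-s_{12}^2\Delta m^2_{21})\,s_{13}s_{23}e^{-i\delta}+\Delta m^2_{21}s_{12}c_{12}c_{23}\right|. \tag{4}
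$$

For $\mu\to\bar eee$ we must allow the loop and tree amplitudes to cancel. The rate has the form [9, 14]

$$
\mathrm{BR}(\mu\to\bar eee)=2|T+P|^2+|P|^2+(\text{a non-negative dipole term}).
$$

Here $P$ contains photon exchange, which is the same for both chiralities of the electron current. The amplitude $T$ contains the tree and box diagrams. With the box coefficient of [1],

$$
2|T|^2=\frac{|\kappa M_{ee}M_{e\mu}^*+\beta|^2}{4G_F^2},\qquad |\beta|=\frac{5}{16\pi^2}(YY^\dagger)_{ee}\,\kappa h. \tag{5}
$$

Since $2|T+P|^2+|P|^2=3|P+\tfrac23T|^2+\tfrac23|T|^2$, the rate is at least $\tfrac23|T|^2$, whatever the penguin amplitude is.

We assume $(YY^\dagger)_{ee}\le1$. The limits $\mathrm{BR}(\mu\to e\gamma)<1.5\times10^{-13}$ [15] and $\mathrm{BR}(\mu\to\bar eee)<1.0\times10^{-12}$ [16] then give

$$
\kappa h\le1.443\times10^{-4}\ \mathrm{TeV}^{-2},\qquad \kappa\,xb\le4.50\times10^{-5}\ \mathrm{TeV}^{-2}. \tag{6}
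$$

We fix the four best-measured oscillation parameters at their rounded central values [13]:

$$
\begin{gathered}
s_{12}^2=0.308,\qquad s_{13}^2=0.0222,\qquad \Delta m^2_{21}=7.5\times10^{-5}\ \mathrm{eV}^2,\\
\Delta m^2_{31}=2.51\times10^{-3}\ \mathrm{eV}^2\ (\mathrm{NO}),\qquad \Delta m^2_{32}=-2.48\times10^{-3}\ \mathrm{eV}^2\ (\mathrm{IO}).
\end{gathered} \tag{7}
$$

We allow $0.43\le s_{23}^2\le0.59$, which covers the $3\sigma$ range, and leave $m_0$ and all three phases free. Equation (4) and $\cot\theta_{23}\le1.1514$ imply

$$
h\ge3.269\times10^{-4}\,s_{23}\ \mathrm{eV}^2\ (\mathrm{NO}),\qquad h\ge2.08\times10^{-4}\ \mathrm{eV}^2\ (\text{either ordering}). \tag{8}
$$

The radiative $\tau$ decays can be set aside, as in [6]. An off-diagonal entry of $H$ is at most half the spread of its eigenvalues, so $|H_{\ell\tau}|\le1.26\times10^{-3}$ eV$^2$. Hence

$$
\mathrm{BR}(\tau\to\ell\gamma)=B_\tau\frac{|H_{\ell\tau}|^2}{h^2}\,\mathrm{BR}(\mu\to e\gamma)<10^{-12}.
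$$

All statements below refer to the rates (2) and (5) and the inputs (7). We neglect mass splittings within the triplet, loop corrections to $\tau\to3\ell$, and electromagnetic logarithms, which lower $\mathrm{BR}(\mu\to e\gamma)$ by about 15% [5]. Every number is obtained by substitution into a closed formula, and no parameter scan is used.

## 3. A necessary texture zero and bounds on the seesaw scale

The projected Belle II sensitivities to the six channels range from $2.3\times10^{-10}$, for $\bar\mu ee$, to $4.7\times10^{-10}$ [17]. We call a branching ratio of at least $2.3\times10^{-10}$ a *signal*. A signal means $\kappa A\ge8.386\times10^{-4}$ TeV$^{-2}$. Dividing by (6) eliminates the triplet parameters:

$$
A\ge5.81\,h,\qquad xb\le\epsilon A,\qquad \epsilon=0.054. \tag{9}
$$

These two inequalities have the following consequences, which are proved in Appendix A. For **any** matrix $M$ that gives a signal and respects the muon limits:

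1. The channel is $\bar\mu ee$, $\bar\mu\mu\mu$, $\bar eee$ or $\bar e\mu\mu$. It cannot be $\bar ee\mu$ or $\bar\mu\mu e$.

2. For NO, the masses satisfy
$$
m_1>0.028\ \mathrm{eV},\qquad \Sigma>0.114\ \mathrm{eV}. \tag{10}
$$

3. The matrix has an approximate zero in the $e\mu$ entry, and none in the $ee$ entry:
$$
|M_{e\mu}|<0.063\,m_{\max},\qquad |M_{ee}|>18\ \mathrm{meV}\ (\mathrm{NO}),\qquad |M_{ee}|>40\ \mathrm{meV}\ (\mathrm{IO}). \tag{11}
$$

The mechanism is simple. Oscillation data fix $h$, so the first inequality in (9) requires heavy enough neutrinos. For such masses $M_{ee}$ cannot cancel, and the second inequality must be met by a small $M_{e\mu}$. In particular, the alternative $M_{ee}\simeq0$ considered in [5, 9] cannot give a Belle II signal once the present $\mu\to e\gamma$ limit is imposed.

The same constraints settle how low the cutoff can be. Following [1], define

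$$
\Lambda_\Delta=\frac{m_\Delta}{2|Y_{\mu\tau}|}=\frac{1}{2c\sqrt\kappa}.
$$

Adding the limit $\mathrm{BR}(\tau\to\bar\mu ee)<1.5\times10^{-8}$ [18], we find

$$
5.8\ \mathrm{TeV}\le\inf_{\text{all textures}}\Lambda_\Delta<6.0\ \mathrm{TeV}. \tag{12}
$$

The lower bound is proved in Appendix A.4. The upper bound follows from an explicit point in Section 5. Thus no flavor structure can do appreciably better than $\mathbf B_2$ and $\mathbf B_3$.

Such a low cutoff needs heavy neutrinos. Equations (6) and (8) give $\Lambda_\Delta\ge0.60\ \mathrm{TeV}\times(1\ \mathrm{eV}/c)$. If $\Sigma<0.145$ eV, the bound (A1) gives $c<0.053$ eV, so that $\Lambda_\Delta>11$ TeV for every texture.

## 4. Radiative stability of the single zero

Suppose that $Y_{e\mu}=0$ is imposed at a scale $\Lambda_{\rm UV}>m_\Delta$. Let $X=Y^\dagger Y$, and let a dot denote $16\pi^2\,d/d\ln\mu$. The one-loop equations are [1, 19]

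$$
\dot Y_\ell=3Y_\ell X+\gamma_\ell Y_\ell,\qquad \dot Y=3(X^TY+YX)+\gamma Y, \tag{13}
$$

where $\gamma$ and $\gamma_\ell$ are flavor universal.

To keep $Y_\ell^\dagger Y_\ell=\mathrm{diag}(y_e^2,y_\mu^2,y_\tau^2)$, we rotate the lepton doublets continuously with an anti-Hermitian generator $\Omega$. The off-diagonal entries stay zero if

$$
3(y_\alpha^2+y_\beta^2)X_{\alpha\beta}+(y_\alpha^2-y_\beta^2)\Omega_{\alpha\beta}=0.
$$

In this basis $\dot Y=\Gamma^TY+Y\Gamma+\gamma Y$, where $\Gamma=3X+\Omega$ has entries

$$
\Gamma_{\alpha\alpha}=3X_{\alpha\alpha},\qquad \Gamma_{\alpha\beta}=\frac{6y_\beta^2}{y_\beta^2-y_\alpha^2}X_{\alpha\beta}\quad(\alpha\ne\beta).
$$

Up to terms suppressed by $m_\mu^2/m_\tau^2$ or less, $\Gamma$ is upper triangular. Therefore

$$
\dot Y_{ee}=(6X_{ee}+\gamma)Y_{ee},\qquad
\dot Y_{e\mu}=(3X_{ee}+3X_{\mu\mu}+\gamma)Y_{e\mu}+6X_{e\mu}Y_{ee}. \tag{14}
$$

These equations reproduce the stability of the textures $Y_{ee}=0$ and $Y_{ee}=Y_{e\mu}=0$ found in [1].

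The source term for $Y_{e\mu}$ is proportional to the $\mu\to e\gamma$ amplitude, since $|X_{e\mu}|=m_\Delta^2\kappa h$. At leading order in $L=\ln(\Lambda_{\rm UV}/m_\Delta)$,

$$
\left|\frac{Y_{e\mu}}{Y_{ee}}\right|_{m_\Delta}=\frac{6L}{16\pi^2}\,m_\Delta^2\kappa h. \tag{15}
$$

For $m_\Delta=3$ TeV and $\Lambda_{\rm UV}$ up to the Planck mass ($L\le36$), this is below $2\times10^{-3}$.

The photon loops alone give $\mathrm{BR}(\mu\to\bar eee)/\mathrm{BR}(\mu\to e\gamma)=5.8/98$ at this triplet mass [1]. The square root of the rate is a norm on the amplitudes, so we can add (5) and (15) by the triangle inequality:

$$
\left[\frac{\mathrm{BR}(\mu\to\bar eee)}{\mathrm{BR}(\mu\to e\gamma)}\right]^{1/2}\le0.25+0.102\,(6L+5)\,X_{ee}. \tag{16}
$$

The corresponding ratio of experimental limits is $2.58$. At leading logarithmic order, $\mu\to\bar eee$ thus remains below its limit for all $L\le36$ if $X_{ee}\le0.1$. Every example in the next section has $X_{ee}<0.06$ at $m_\Delta=3$ TeV.

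## 5. Patterns of CLFV observables from the one-zero texture

We now set $M_{e\mu}=0$. Let $t_i=U_{ei}U_{\mu i}^*$ be the sides of the $e\mu$ unitarity triangle. Its area is $|J|/2$, where $J$ is the Jarlskog invariant. The zero can be realized exactly when the lengths $m_i|t_i|$ also form a triangle, possibly a degenerate one. Let $S$ be the area of this mass triangle, and define

$$
Z=\sum_{i}m_i^2|t_i|^2\big(|t_j|^2+|t_k|^2-|t_i|^2\big),\qquad P_\alpha=|U_{\alpha1}U_{\alpha2}U_{\alpha3}|^2, \tag{17}
$$

where $\{i,j,k\}=\{1,2,3\}$. Appendix B shows that, for any $\delta$ and either ordering,

$$
\boxed{\;|M_{\mu\tau}|^2=\frac{Z\pm8|J|S}{2P_e},\qquad |M_{e\tau}|^2=\frac{Z\mp8|J|S}{2P_\mu}\;} \tag{18}
$$

and that

$$
ac=h,\qquad 8|J|S=\sqrt{Z^2-4P_eP_\mu h^2}. \tag{19}
$$

The two signs correspond to the two orientations of the mass triangle. We label each branch by the sign in $|M_{\mu\tau}|^2$. The non-negativity of (18) is the classical Neuberg–Pedoe inequality for two triangles [12].

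The diagonal entries follow from $x^2=H_{ee}-a^2$ and $y^2=H_{\mu\mu}-c^2$, where $H_{\alpha\alpha}=\sum_im_i^2|U_{\alpha i}|^2$. With $R_f=\mathrm{BR}(\tau\to f)/\mathrm{BR}(\mu\to e\gamma)$, Eq. (3) becomes

$$
\begin{aligned}
R_{\bar\mu ee}&=K\,\frac{H_{ee}-a^2}{a^2}, &\qquad R_{\bar\mu\mu\mu}&=K\,\frac{H_{\mu\mu}-c^2}{a^2},\\
R_{\bar eee}&=K\,\frac{H_{ee}-a^2}{c^2}, &\qquad R_{\bar e\mu\mu}&=K\,\frac{H_{\mu\mu}-c^2}{c^2}.
\end{aligned} \tag{20}
$$

Once the oscillation parameters are known, these four ratios depend only on $m_0$ and a sign.

**The two branches.** By Heron's formula, $dZ/dm_0^2=4J^2$. On the $+$ branch, $a$ therefore does not increase with $m_0$, and $R_{\bar\mu ee}$ strictly increases. This ratio then measures the absolute neutrino mass.

For $J\ne0$ and large $m_0$, the $+$ branch has $c^2/m_0^2\to4J^2/P_e=\sin^22\theta_{23}\sin^2\delta$ and $a\to0$. The decays with a $\bar\mu$ dominate, and

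$$
\frac{\mathrm{BR}(\tau\to\bar\mu\mu\mu)}{\mathrm{BR}(\tau\to\bar\mu ee)}\to1-\sin^22\theta_{23}\sin^2\delta. \tag{21}
$$

The textures $\mathbf B_2$ and $\mathbf B_3$ lie on this branch with $|\sin\delta|\simeq1$. This is why they suppress $\tau\to\bar\mu\mu\mu$, which for other values of $\delta$ can be as large as $\tau\to\bar\mu ee$.

In the same limit the $-$ branch has $a^2/m_0^2\to4J^2/P_\mu$ and $c\to0$. The decays with an $\bar e$ dominate, and

$$
\frac{\mathrm{BR}(\tau\to\bar eee)}{\mathrm{BR}(\tau\to\bar e\mu\mu)}\to1-\frac{4J^2}{P_\mu}. \tag{22}
$$

No two-zero texture gives an observable signal of this kind.

**Explicit points.** Tables 1 and 2 evaluate (18)–(20), with $P_e=4.524\times10^{-3}$. Points 1, 4 and 5 use the best-fit $\theta_{23}$ and $\delta$ of [13].

| point | ordering | $s_{23}^2$ | $\delta$ | $m_0$ [meV] | branch | $P_\mu$ | $Z$ [$10^{-6}$ eV$^2$] | $h$ [$10^{-4}$ eV$^2$] |
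|---|---|---|---|---|---|---|---|---|
| 1 | IO | 0.55 | 274° | 15 | + | 0.02534 | 6.579 | 2.647 |
| 2 | IO | 0.44 | 270° | 8 | + | 0.03012 | 5.857 | 2.387 |
| 3 | NO | 0.44 | 270° | 32 | + | 0.03012 | 10.181 | 2.444 |
| 4 | NO | 0.47 | 212° | 90 | + | 0.02209 | 14.825 | 2.304 |
| 5 | NO | 0.47 | 212° | 90 | − | 0.02209 | 14.825 | 2.304 |

*Table 1. Inputs and intermediate quantities.*

| point | $\Sigma$ [eV] | $x$ | $a$ | $c$ | $\bar\mu ee$ | $\bar\mu\mu\mu$ | $\bar eee$ | $\bar e\mu\mu$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 0.118 | 50.4 | 8.0 | 33.1 | **2.7** | 0.28 | 0.16 | 0.02 |
| 2 | 0.108 | 48.7 | 8.2 | 29.1 | **2.4** | 0.62 | 0.19 | 0.05 |
| 3 | 0.125 | 32.8 | 5.4 | 45.4 | **2.5** | 0.18 | 0.04 | 0.003 |
| 4 | 0.283 | 90.3 | 4.1 | 56.5 | **33** | **25** | 0.17 | 0.13 |
| 5 | 0.283 | 86.7 | 25.6 | 9.0 | 0.78 | 0.96 | **6.3** | **7.7** |

*Table 2. Entries of $M$ in meV, and $\tau$ branching ratios in units of $10^{-10}$ for $\mathrm{BR}(\mu\to e\gamma)=1.5\times10^{-13}$. Bold entries exceed the projected Belle II sensitivity for their channel.*

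Points 1 and 2 give a signal while respecting the IO limit $\Sigma<0.145$ eV, which no two-zero texture can do. Point 3 shows that the bound on $\Sigma$ in (10) is within 10% of the true threshold. These three signals are near the edge of the Belle II reach, and they need $\mu\to e\gamma$ to be close to its present limit.

Points 4 and 5 show that all four channels allowed in Section 3 do occur. Their $|M_{ee}|$ is below $0.122$ eV, the weakest end of the KamLAND-Zen limit [20]. Like the 5–6 TeV region of [1], they require the cosmological bound to be relaxed.

For the upper bound in (12), take point 3 with $m_1$ raised to $0.105$ eV. Then $c=0.1099$ eV, $x=0.1053$ eV, $a=0.0022$ eV and $y\simeq0.008$ eV. The choice $\kappa=0.584\ \mathrm{TeV}^{-2}\mathrm{eV}^{-2}$ gives

$$
\mathrm{BR}(\mu\to e\gamma)=1.47\times10^{-13},\qquad \mathrm{BR}(\tau\to\bar\mu ee)=1.49\times10^{-8},\qquad \Lambda_\Delta=5.95\ \mathrm{TeV}.
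$$

The other $\tau$ rates at this point are far below their limits.

When $M_{e\mu}=0$, only the $\tau$ flavor runs in the $\mu\to e$ penguin. The conversion rates are then those of $\mathbf B_2$ and $\mathbf B_3$ in [1], namely $0.72$ (Au) and $0.33$ (Al) times $\mathrm{BR}(\mu\to e\gamma)$ for $m_\Delta=3$ TeV. All the points above satisfy the present conversion limit and are within the reach of Mu2e and COMET.

**An approximate zero.** If $M_{e\mu}\ne0$, define $M'$ by the replacement

$$
D_i\to D_i-M_{e\mu}\frac{U_{ei}^*U_{\mu i}^*}{|t_i|\,p},\qquad p=|t_1|+|t_2|+|t_3|.
$$

Then $M'_{e\mu}=0$, the mixing matrix is unchanged, and $\|M-M'\|=b/p$ in the operator norm. Moreover,

$$
p\ge|t_1-t_2|+|t_3|\ge c_{13}\left(c_{23}\sin2\theta_{12}+2s_{12}^2s_{13}s_{23}\right)>0.65.
$$

Hence $a$ and $c$ lie within $1.6\,b$ of the values given by (18), evaluated at masses shifted by at most $1.6\,b$. By (11), every matrix that gives a signal is close to one of the two branches in this sense.

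### 5.1 Information from colliders

If $\Delta^{++}$ decays only to leptons, then $\mathrm{BR}(\Delta^{++}\to\ell_\alpha^+\ell_\beta^+)=(2-\delta_{\alpha\beta})|M_{\alpha\beta}|^2/\mathrm{tr}\,H$. By (11), a Belle II signal implies

$$
\mathrm{BR}(\Delta^{++}\to e^+\mu^+)<0.8\%
$$

for any texture. For an exact zero, (18) fixes the other five branching ratios. At point 1 they are about 46% ($ee$), 39% ($\mu\tau$), 8% ($\tau\tau$), 5% ($\mu\mu$) and 2% ($e\tau$). On both branches,

$$
\mathrm{BR}(e^+\tau^+)\,\mathrm{BR}(\mu^+\tau^+)=\frac{4h^2}{(m_1^2+m_2^2+m_3^2)^2}. \tag{23}
$$

This determines $m_0$ independently of (20), so the two measurements together test the texture.

## 6. Conclusions

We have extended the analysis of [1] from seven two-zero textures to arbitrary flavor structure in the minimal type II seesaw. At leading order the results are as follows.

1. An approximate zero in $M_{e\mu}$ follows from any Belle II signal in $\tau\to3\ell$, together with $|M_{ee}|>18$ meV.
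2. Exactly four of the six channels can be seen, compared with one for two-zero textures. A signal in $\bar ee\mu$ or $\bar\mu\mu e$ would exclude the model as its source.
3. For an exact zero, the rates are given by the two-branch solution (18)–(20). It lowers the mass sum needed for a signal from above $0.16$ eV to $0.108$ eV (IO) or $0.125$ eV (NO).
4. The lowest cutoff over all flavor structures lies between 5.8 and 6.0 TeV.

Equation (18) is exact, while the numerical thresholds depend on the inputs. For example, a 20% change in the ratio (3) moves the bound on $m_1$ by about 2 meV. The NO threshold $\Sigma>0.114$ eV should therefore be read as lying at the cosmological limit of $0.113$ eV, rather than decisively beyond it. Within standard cosmology, a Belle II signal from this model would favor inverted ordering.

## Appendix A. Proof of the texture-independent bounds

Let $n_\alpha=\sum_im_i|U_{\alpha i}|^2$, so that $n_e+n_\mu+n_\tau=\Sigma$. The Cauchy–Schwarz inequality gives $|M_{\alpha\beta}|\le\sqrt{n_\alpha n_\beta}$. In particular,

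$$
x\le n_e,\qquad y\le n_\mu,\qquad c\le\tfrac12(\Sigma-n_e). \tag{A1}
$$

The triangle inequality gives

$$
x\ge x_0\equiv\max\{0,\ 0.6766\,m_1-0.3012\,m_2-0.0222\,m_3\}. \tag{A2}
$$

We also use $H_{ee}=x^2+b^2+a^2$ and $H_{\mu\mu}=b^2+y^2+c^2\le m_{\max}^2$.

For IO, $m_1/m_2>0.984$. This gives $x_0>0.34\,m_{\max}$ and $H_{ee}\ge c_{13}^2m_1^2>0.94\,m_{\max}^2$.

For NO, $H_{ee}=m_1^2+7.83\times10^{-5}$ eV$^2$. Both $x_0/m_3$ and $H_{ee}/m_3^2$ are non-decreasing in $m_1$, since $m_1/m_3$ increases and $m_2/m_1$ decreases. Their values, rounded down, are:

| $m_1$ [eV] | 0.020 | 0.028 | 0.029 | 0.037 | 0.090 |
|---|---|---|---|---|---|
| $x_0/m_3$ | 0.106 | 0.154 | 0.159 | 0.195 | 0.304 |
| $H_{ee}/m_3^2$ | 0.164 | 0.261 | 0.274 | 0.373 | 0.770 |

### A.1 Mass thresholds for normal ordering

By (8) and (9), a signal needs $A\ge1.899\times10^{-3}s_{23}$ eV$^2$. In units of $10^{-3}$ eV$^2$, this threshold is $1.245$ at $s_{23}^2=0.43$ and $1.458$ at $s_{23}^2=0.59$. For NO we have

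$$
n_\mu\le\bar n\equiv m_2+c_{13}^2s_{23}^2(m_3-m_2),\qquad
H_{ee},\,H_{\mu\mu}\le\bar H\equiv m_2^2+c_{13}^2s_{23}^2(m_3^2-m_2^2).
$$

Together with (A1), (A2) and $2uv\le u^2+v^2$, these give the following upper bounds on $A$, in the same units.

| channel | bound on $A$ | $m_1$ [eV] | at $s_{23}^2=0.43$ | at $s_{23}^2=0.59$ |
|---|---|---|---|---|
| $\bar\mu ee$ | $n_e(\Sigma-n_e)/2$ | 0.028 | 1.244 | 1.244 |
| $\bar e\mu\mu$ | $\bar n\sqrt{H_{ee}-x_0^2}$ | 0.029 | 1.210 | 1.335 |
| $\bar\mu\mu\mu$ | $\bar H/2$ | 0.037 | 1.234 | 1.425 |
| $\bar eee$ | $H_{ee}/2$ | 0.049 | 1.240 | 1.240 |
| $\bar ee\mu$, $\bar\mu\mu e$ | $\bar H/\sqrt2$ | 0.020 | 1.060 | 1.330 |

Every entry is below the threshold. Each bound is convex in $s_{23}$ and the threshold is linear, so the same holds over the whole interval.

Each bound also increases with $m_1$. For the second row this uses $x_0\le m_1$ and $dx_0/dm_1\le1$. A signal in a given channel therefore requires $m_1$ above the value listed for that channel.

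### A.2 Exclusion of two channels

For $\bar ee\mu$ and $\bar\mu\mu e$ we have $A\le\sqrt2\,b\,m_{\max}$ with $b\ne0$. Equation (9) then gives $x\le\sqrt2\,\epsilon\,m_{\max}<0.077\,m_{\max}$.

For IO this contradicts $x_0>0.34\,m_{\max}$. For NO, Appendix A.1 requires $m_1>0.020$ eV, so $x_0>0.106\,m_{\max}$, which is again a contradiction. This proves statement 1. The first four rows of the table in A.1 then give (10).

### A.3 The approximate zero

In this subsection we set $m_{\max}=1$. The $(e,3)$ entry of $MU^*=U\,\mathrm{diag}(D_i)$ reads

$$
M_{ee}U_{e3}^*+M_{e\mu}U_{\mu3}^*+M_{e\tau}U_{\tau3}^*=D_3U_{e3}.
$$

Since $\tan\theta_{13}/c_{23}<0.236$ and $\tan\theta_{23}<1.2$, it implies

$$
a\le0.236\,(1+x)+1.2\,b. \tag{A3}
$$

*Channels $\bar\mu ee$ and $\bar eee$.* Here $0<A\le x$, so (9) gives $b\le0.054$.

*Channel $\bar\mu\mu\mu$.* Here $A=cy\le\frac12$, so $b\le0.027/x$. With (A3),

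$$
H_{ee}\le F(x)\equiv x^2+\Big[0.236(1+x)+\frac{0.0324}{x}\Big]^2+\Big(\frac{0.027}{x}\Big)^2.
$$

For IO, and for NO with $m_1>0.037$ eV, we know that $x>0.19$ and $H_{ee}>0.37$. The function $F$ is convex, with $F(0.19)=0.260$ and $F(0.43)=0.359$. The interval $0.19\le x\le0.43$ is therefore excluded. Hence $x>0.43$ and $b<0.063$.

*Channel $\bar e\mu\mu$.* For IO, and for NO with $m_1>0.029$ eV, we know that $x>0.159$ and $H_{ee}>0.274$. Here $A\le a$, so $b\le\epsilon a/x$. Inserting this in (A3) gives

$$
a\le x\,g(x),\qquad b\le\epsilon\,g(x),\qquad g(x)=\frac{0.236(1+x)}{x-0.0648}.
$$

It follows that $H_{ee}\le G(x)\equiv x^2+(x^2+\epsilon^2)g(x)^2$. For $x>0.0648$, both $g$ and $xg$ are positive and convex, so $G$ is convex. We have $G(0.159)=0.263$ and $G(0.34)=0.272$, which forces $x>0.34$. Since $g$ decreases, $b<\epsilon\,g(0.34)<0.063$.

Thus $b<0.063$ in every channel. One more use of (A3) gives

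$$
H_{ee}\le x^2+\big[0.236(1+x)+0.0756\big]^2+0.063^2.
$$

The right side increases with $x$. It equals $0.256$ at $x=0.32$ and $0.932$ at $x=0.82$.

For NO, $H_{ee}>0.261$ and $m_{\max}>0.0573$ eV, so $|M_{ee}|>0.32\,m_{\max}>18$ meV. For IO, $H_{ee}>0.94$ and $m_{\max}>0.0497$ eV, so $|M_{ee}|>0.82\,m_{\max}>40$ meV. This proves (11).

### A.4 The cutoff

Suppose that $\Lambda_\Delta\le5.8$ TeV, so that $\kappa c^2\ge7.43\times10^{-3}$ TeV$^{-2}$. The limit on $\tau\to\bar\mu ee$ reads $\kappa xc\le6.772\times10^{-3}$ TeV$^{-2}$. With (6), we obtain

$$
h<0.0195\,c^2,\qquad xb<0.0061\,c^2,\qquad x<0.912\,c.
$$

The first inequality and (8) give $m_{\max}^2\ge c^2>0.01066$ eV$^2$, and hence $m_0>0.09$ eV. Then $x>0.30\,m_{\max}$ by (A2), and so $b<0.0204\,c^2/m_{\max}$.

The identity $H_{e\mu}=M_{ee}M_{e\mu}^*+M_{e\mu}M_{\mu\mu}^*+M_{e\tau}M_{\mu\tau}^*$ implies $ac\le h+xb+by<0.046\,c^2$. Therefore

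$$
H_{ee}=x^2+a^2+b^2<0.84\,c^2.
$$

On the other hand, $2c^2\le H_{\mu\mu}+H_{\tau\tau}=\mathrm{tr}\,H-H_{ee}$. For either ordering, (7) gives $\mathrm{tr}\,H-3H_{ee}<2.36\times10^{-3}$ eV$^2$. Hence

$$
H_{ee}>c^2-1.18\times10^{-3}\ \mathrm{eV}^2>0.88\,c^2.
$$

This contradiction proves that $\Lambda_\Delta>5.8$ TeV.

## Appendix B. Explicit one-zero texture

Let $d_i=U_{ei}U_{\mu i}D_i$, so that $|d_i|=m_i|t_i|$. Unitarity gives $\sum_it_i=0$, and the texture zero reads $\sum_id_i=0$. The phases of the $D_i$ are free. A solution therefore exists exactly when the lengths $m_i|t_i|$ obey the triangle inequalities, and it is unique up to a rotation and a reflection of the triangle.

We have

$$
M_{\mu\tau}=\sum_i\frac{U_{\tau i}}{U_{ei}}\,d_i,\qquad M_{e\tau}=\sum_i\frac{U_{\tau i}}{U_{\mu i}}\,d_i.
$$

Because $\det U=1$, each cofactor of $U$ equals the complex conjugate of the corresponding entry:

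$$
\begin{aligned}
U_{\tau1}U_{e3}-U_{\tau3}U_{e1}&=-U_{\mu2}^*, &\qquad U_{\tau2}U_{e3}-U_{\tau3}U_{e2}&=U_{\mu1}^*,\\
U_{\tau1}U_{\mu3}-U_{\tau3}U_{\mu1}&=U_{e2}^*, &\qquad U_{\tau2}U_{\mu3}-U_{\tau3}U_{\mu2}&=-U_{e1}^*.
\end{aligned}
$$

Substituting $d_3=-d_1-d_2$ then gives

$$
U_{e1}U_{e2}U_{e3}\,M_{\mu\tau}=t_1d_2-t_2d_1,\qquad
U_{\mu1}U_{\mu2}U_{\mu3}\,M_{e\tau}=t_2^*d_1-t_1^*d_2. \tag{B1}
$$

Put $u=t_1t_2^*$ and $w=d_1d_2^*$. The squared moduli of (B1) are

$$
P_e\,c^2=N-2\,\mathrm{Im}\,u\;\mathrm{Im}\,w,\qquad P_\mu\,a^2=N+2\,\mathrm{Im}\,u\;\mathrm{Im}\,w,
$$

where

$$
N=|t_1d_2|^2+|t_2d_1|^2-2\,\mathrm{Re}\,u\;\mathrm{Re}\,w.
$$

The law of cosines gives $2\,\mathrm{Re}\,u=|t_3|^2-|t_1|^2-|t_2|^2$, and likewise for $w$. Collecting the coefficient of each $|d_i|^2$, we find $N=Z/2$.

The imaginary parts are twice the oriented areas of the two triangles, so $|\mathrm{Im}\,u|=|J|$ and $|\mathrm{Im}\,w|=2S$. Reflecting the mass triangle reverses the sign of $\mathrm{Im}\,w$. This proves (18), including the case $J=0$.

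Finally, $M_{e\mu}=0$ implies $H_{e\mu}=M_{e\tau}M_{\mu\tau}^*$, so that $ac=h$. Multiplying the two equations in (18) gives $Z^2-64J^2S^2=4P_eP_\mu h^2$, which is (19).
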